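# A short proof of the Treil–Volberg entropy bump theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treil and Volberg proved that an entropy bump condition implies the two-weight $L^2$ inequality for Haar shifts, paraproducts and sparse operators on an arbitrary atomic filtration. We prove the full theorem from one layer-cake lemma, one telescoping sum and Doob's maximal inequality. The new point is that telescoping the fourth root of $\langle F\rangle_I\langle G\rangle_I$ replaces both the weak-type theory and the recursive construction used in sparse domination. A supplement gives a short proof of the separated bump theorem, in the stronger form recently obtained by Zhou.

## 1. The theorem and its known proofs

### Setting

We work in the generality of [TV]. Let $(X,dx)$ be a $\sigma$-finite measure space, and write $|E|$ for the measure of $E$. For $n\in\mathbb Z$, let $\mathcal D_n$ be a countable partition of $X$ into sets of finite positive measure, with $\mathcal D_{n+1}$ refining $\mathcal D_n$.

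The members of $\mathcal D=\bigcup_n\mathcal D_n$ are called *atoms*. Any two are nested or disjoint. The *children* $\operatorname{ch}(I)$ are the atoms into which $I$ first splits, and $\operatorname{ch}(I)=\{I\}$ if $I$ never splits. There is no doubling assumption, and an atom may have infinitely many children.

The functions $F,G$ and the weights $u,v\ge0$ are assumed integrable on every atom. Write $\langle F\rangle_I=|I|^{-1}\int_IF$. For these four letters we abbreviate the averages to $F_I,G_I,u_I,v_I$. Put
$$u(I)=\int_Iu,\qquad (F,G)=\int F\overline G,\qquad \Delta_IF=\sum_{J\in\operatorname{ch}(I)}(F_J-F_I)\mathbf 1_J .$$

We consider operators $T=\sum_{I\in\mathcal D}T_I$ of three kinds.

* **Sparse operators.** $T_IF=F_I\mathbf 1_I$ for $I\in\mathcal Q$, and $T_I=0$ otherwise. For each $I\in\mathcal Q$, the members of $\mathcal Q$ strictly inside $I$ cover at most half of its measure.
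* **Haar shifts of complexity 1.** $T_IF=S_I\Delta_IF$, where $S_I$ is an operator on $\Delta_IL^2$ satisfying $|(S_Ih,k)|\le |I|^{-1}\|h\|_1\|k\|_1$ for $h,k\in\Delta_IL^2$.
* **Paraproducts.** $T_IF=F_Ib_I$, where $b_I\in\Delta_IL^2$ and $\sum_{I\subseteq K}\|b_I\|_\infty^2|I|\le|K|$ for every atom $K$.

In each case $T_I$ extends to a bounded map $L^1(I)\to L^\infty(I)$.

Let $MF=\sup_I|F_I|\mathbf 1_I$. Let $\alpha:[1,\infty)\to(0,\infty)$ be such that $t\alpha(t)$ is nondecreasing and
$$C_\alpha=\frac1{\alpha(1)}+\int_1^\infty\frac{dt}{t\alpha(t)}<\infty .$$
When $u_I>0$, define
$$u_I^*=\langle M(u\mathbf 1_I)\rangle_I,\qquad \rho^u_I=u_I^*/u_I\ge1,\qquad \mathcal E_I(u)=\alpha(\rho^u_I)\,u_I^* .$$
Bump conditions are imposed only on atoms with $u_Iv_I>0$, where they include the finiteness of $u_I^*$ and $v_I^*$.

**Theorem 1** ([TV, Theorem 2.5]). *Let $T$ be a sparse operator, a Haar shift or a paraproduct as above. Suppose that $\mathcal E_I(u)\,\mathcal E_I(v)\le A$ for all $I$. Then*
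$$\sum_{I\in\mathcal D}|(T_I(fu),gv)|\le128\,C_\alpha A^{1/2}\|f\|_{L^2(u)}\|g\|_{L^2(v)}. \tag{1}$$
*In particular, $\|T(fu)\|_{L^2(v)}\le128\,C_\alpha A^{1/2}\|f\|_{L^2(u)}$.*

By (1), the series $\sum_IT_I(fu)$ converges weakly in $L^2(v)$, so the last assertion follows by duality. The weak sum agrees $v$-a.e. with the pointwise or $L^2(dx)$ sum whenever one of those exists.

For shifts and paraproducts, [TV] takes $u_I^*$ to be a Lorentz $L\log L$ norm. That gives a more restrictive hypothesis (Remark 5), so Theorem 1 covers both conventions. The dependence on $A$ and $C_\alpha$ is the same as in [TV]. The numerical factor is not optimized.

### Previous proofs

The original proof constructs two Bellman functions, one of them on a space of distribution functions. The simplest route known to me combines two later arguments.

The first is sparse domination. Lacey [L] dominates non-homogeneous martingale multipliers by sparse operators, using Burkholder's weak $(1,1)$ inequality for maximal truncations and a recursive stopping-time construction. He states the analogue for paraproducts and notes that the results of [TV] follow. Domination for $L^1$-normalized shifts over Radon measures is proved in [BBDPW]. For Lebesgue measure there are also recursive proofs for bilinear forms [CDO, LM].

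The second is the argument of Lacey and Spencer [LS] for sparse operators. They sort the cubes by the dyadic size of $\rho_I^u$, pass to maximal cubes in each class, and apply the Carleson embedding theorem.

### What is new

Define the bilinear maximal function $\mathcal M(F,G)=\sup_IF_IG_I\mathbf 1_I$. We prove directly that, for all three kinds of operator,
$$\sum_I|(T_IF,G)|\le8\int\mathcal M(F,G)\qquad(F,G\ge0). \tag{2}$$
An estimate of this type is a known way to express a sparse bound. To my knowledge its proof here, by the telescoping argument of Lemma 3, is new.

This removes the first and longer half of the known route. We need no weak-type estimate for $T$, maximal truncations, Calderón–Zygmund decomposition or recursion. We do not even use the unweighted $L^2$ boundedness of $T$.

The weighted step is the idea of [LS]. We put it in a layer-cake form (Lemma 2) that also contains Carleson's lemma, so one lemma serves both halves of the proof.

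The only result we quote is **Doob's inequality**. For a weight $w$, let $f_I^w=\langle fw\rangle_I/\langle w\rangle_I$ and $M^wf=\sup_I|f^w_I|\mathbf 1_I$, omitting atoms with $w(I)=0$. Then
$$\|M^wf\|_{L^p(w)}\le p'\|f\|_{L^p(w)},\qquad 1<p<\infty,\quad p'=\frac p{p-1}.$$

## 2. Proof of Theorem 1

### A layer-cake lemma

**Lemma 2.** *Let $\mathcal F$ be a finite family of atoms, $\nu$ a measure, and $\psi:[0,\infty)\to[0,\infty)$ a nonincreasing integrable function. Suppose that numbers $c_I\ge0$ and $r_I>0$ satisfy*
$$\sum_{I\in\mathcal F,\ I\subseteq K}c_I\le r_K\,\nu(K)\qquad(K\in\mathcal F).$$
*Then, for any numbers $h_I\ge0$,*
$$\sum_{I\in\mathcal F}c_I\,\psi(r_I)\,h_I\le\|\psi\|_1\int H\,d\nu,\qquad\text{where } H=\max_{I\in\mathcal F}h_I\mathbf 1_I .$$

*Proof.* Fix $s,t>0$, and let $\ell(s)$ be the length of the interval $\{\psi>s\}$. Consider the $I\in\mathcal F$ with $\psi(r_I)>s$ and $h_I>t$. The maximal such atoms $K$ are disjoint, lie in $\{H>t\}$, and satisfy $r_K\le\ell(s)$. Hence
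$$\sum_{I:\ \psi(r_I)>s,\ h_I>t}c_I\le\sum_Kr_K\nu(K)\le\ell(s)\,\nu\{H>t\}.$$
Integrate in $s$ and $t$. ∎

The case $r_I=1$, $\psi=\mathbf 1_{[0,1]}$ is **Carleson's lemma**: if $\sum_{I\subseteq K}c_I\le\nu(K)$ for all $K$ in the family, then $\sum_Ic_Ih_I\le\int\sup_Ih_I\mathbf 1_I\,d\nu$. It extends to infinite families by taking the supremum over finite ones.

### The unweighted estimate

Fix $F,G\ge0$ and write $\mathcal M=\mathcal M(F,G)$. Let
$$\delta_I(F)=\langle|\Delta_IF|\rangle_I/F_I,$$
with $\delta_I(F)=0$ if $F_I=0$.

**Lemma 3.** $\displaystyle\sum_I\big(\delta_I(F)^2+\delta_I(G)^2\big)F_IG_I|I|\le16\int\mathcal M .$

*Proof.* Put
$$z_I=(F_IG_I)^{1/4},\qquad c_I=z_I|I|-\sum_{J\in\operatorname{ch}(I)}z_J|J| .$$
We claim that
$$\big(\delta_I(F)^2+\delta_I(G)^2\big)\,z_I|I|\le16\,c_I. \tag{3}$$
If $z_I=0$, both sides vanish. Otherwise, let $\xi$ and $\eta$ be the functions on $I$ equal to $F_J/F_I$ and $G_J/G_I$ on each child $J$. Both have average $1$. By Cauchy–Schwarz,
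$$\delta_I(F)^2=\langle|\xi-1|\rangle_I^2\le\big\langle(\sqrt\xi+1)^2\big\rangle_I\big\langle(\sqrt\xi-1)^2\big\rangle_I\le8\big(1-\langle\sqrt\xi\rangle_I\big).$$
Add the same inequality for $G$, and use $\sqrt\xi+\sqrt\eta\ge2(\xi\eta)^{1/4}$:
$$\delta_I(F)^2+\delta_I(G)^2\le16\big(1-\langle(\xi\eta)^{1/4}\rangle_I\big)=\frac{16\,c_I}{z_I|I|}.$$
This proves (3), and in particular $c_I\ge0$.

The sum of the $c_I$ over successive generations of descendants of an atom $K$ telescopes. Therefore
$$\sum_{I\subseteq K}c_I\le z_K|K|\le\int_K\mathcal M^{1/4}.$$
Carleson's lemma for the measure $d\nu=\mathcal M^{1/4}dx$ now gives
$$\sum_Ic_Iz_I^3\le\int\mathcal M^{3/4}\,d\nu=\int\mathcal M .$$
Multiply (3) by $z_I^3$ and sum over $I$. ∎

*Proof of (2).* For a **Haar shift**,
$$|(T_IF,G)|\le|I|^{-1}\|\Delta_IF\|_1\|\Delta_IG\|_1=\delta_I(F)\delta_I(G)F_IG_I|I| .$$
By Lemma 3, the sum is at most $8\int\mathcal M$.

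For a **paraproduct**,
$$|(T_IF,G)|=F_I|(b_I,\Delta_IG)|\le\|b_I\|_\infty\,\delta_I(G)F_IG_I|I| .$$
Carleson's lemma gives $\sum_I\|b_I\|_\infty^2F_IG_I|I|\le\int\mathcal M$. By Cauchy–Schwarz and Lemma 3, the sum is at most $4\int\mathcal M$.

For a **sparse operator**, remove from each $I\in\mathcal Q$ the members of $\mathcal Q$ strictly inside it. The remaining sets are disjoint and have measure at least $|I|/2$. Hence $\sum_{I\in\mathcal Q}F_IG_I|I|\le2\int\mathcal M$. ∎

### The weighted estimate

Let $\varphi(t)=1/(t\alpha(t))$ for $t\ge1$, and $\varphi=\varphi(1)$ on $[0,1]$. Then $\varphi$ is nonincreasing, $\|\varphi\|_1=C_\alpha$, and $\mathcal E_I(u)=u_I/\varphi(\rho_I^u)$.

**Lemma 4.** *Under the hypothesis of Theorem 1, for $f,g\ge0$,*
$$\int\mathcal M(fu,gv)\le4\,C_\alpha A^{1/2}\|f\|_{L^2(u)}\|g\|_{L^2(v)} .$$

*Proof.* By monotone convergence, we may restrict the supremum in $\mathcal M$ to a finite family $\mathcal F$ of atoms with $u_Iv_I>0$. Assign each point of $\bigcup\mathcal F$ to the largest atom containing it at which the maximum is attained. This gives disjoint sets $E_I\subseteq I$, and the integral becomes
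$$\Lambda=\sum_{I\in\mathcal F}f^u_I\,g^v_I\,u_Iv_I|E_I| . \tag{4}$$
The hypothesis reads $u_Iv_I\le A\,\varphi(\rho^u_I)\varphi(\rho^v_I)$. By Cauchy–Schwarz,
$$\Lambda\le A^{1/2}\Big(\sum_{I\in\mathcal F}u_I|E_I|\,\varphi(\rho^u_I)(f^u_I)^2\Big)^{1/2}\Big(\sum_{I\in\mathcal F}v_I|E_I|\,\varphi(\rho^v_I)(g^v_I)^2\Big)^{1/2}.$$
Since the $E_I$ are disjoint,
$$\sum_{I\in\mathcal F,\ I\subseteq K}u_I|E_I|\le\int_KM(u\mathbf 1_K)=\rho^u_K\,u(K)\qquad(K\in\mathcal F). \tag{5}$$
Apply Lemma 2 with $c_I=u_I|E_I|$, $r_I=\rho_I^u$, $\psi=\varphi$ and $d\nu=u\,dx$. Together with Doob's inequality, it bounds the first sum by
$$C_\alpha\int(M^uf)^2u\le4C_\alpha\|f\|_{L^2(u)}^2 .$$
The second sum is symmetric. ∎

For $f,g\ge0$, estimate (2) and Lemma 4 give (1) with $32$ in place of $128$. In general, write $f=f_1-f_2+if_3-if_4$ with $f_j\ge0$ and $\sum f_j^2=|f|^2$, so that $\sum\|f_j\|_{L^2(u)}\le2\|f\|_{L^2(u)}$. Do the same for $g$. **This proves Theorem 1.** ∎

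### Remarks

**Remark 5 (the Lorentz convention).** The other quantity used for $u_I^*$ in [TV] is $\int_0^\infty\psi_0(N(t))\,dt$. Here $\psi_0(s)=s\log(e/s)$ and $N(t)=|I\cap\{u>t\}|/|I|$.

If $E\subseteq I$ and $s=|E|/|I|$, the weak form of Doob's inequality, $|\{M\mathbf 1_E>\lambda\}|\le|E|/\lambda$, gives
$$\langle M\mathbf 1_E\rangle_I\le\int_0^1\min(1,s/\lambda)\,d\lambda=\psi_0(s).$$
Since $M(u\mathbf 1_I)\le\int_0^\infty M\mathbf 1_{I\cap\{u>t\}}\,dt$, our $u_I^*$ is the smaller of the two quantities. Because $t\alpha(t)$ is nondecreasing, our $\mathcal E_I(u)$ is also the smaller.

**Remark 6 (other exponents).** Let $1<p<\infty$, and suppose that
$$u_I^{1/p'}v_I^{1/p}\le L\,\varphi(\rho_I^u)^{1/p}\varphi(\rho_I^v)^{1/p'}.$$
With Hölder's inequality in place of Cauchy–Schwarz, the proof of Lemma 4 gives
$$\int\mathcal M(fu,gv)\le pp'C_\alpha L\,\|f\|_{L^p(u)}\|g\|_{L^{p'}(v)}.$$
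By (2), this yields the $L^p$ extension of [LS] for all three kinds of operator.

**Remark 7 (sources of the ingredients).** The bound for $\langle|\xi-1|\rangle_I$ in Lemma 3 is the classical comparison of the total variation and Hellinger distances. The concavity of $(xy)^{1/4}$ is familiar from Bellman-function proofs of $A_2$ estimates, such as [B], where it is applied to the averages of $w$ and $w^{-1}$. Here it is applied to the test functions, and the measure $\mathcal M^{1/4}dx$ takes the place of an $A_2$ bound.

## 3. Supplement: separated bumps

This section is not needed for Theorem 1.

**Theorem 8.** *Let $T$ be any of the three kinds of operator. Suppose that $\mathcal E_I(u)\,v_I\le B$ and $u_I\,\mathcal E_I(v)\le B$ for all $I$. Then (1) holds with constant $C(BC_\alpha)^{1/2}$, where $C$ is absolute.*

The second theorem of Treil and Volberg [TV, Theorem 2.6] treats sparse operators, with $\alpha^2$ in place of $\alpha$ in the hypothesis. It follows from Theorem 8 because $1/\alpha(t)=t\varphi(t)\le C_\alpha$. Shorter proofs of the $\alpha^2$ version are in [LS, RS].

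Zhou [Z] recently removed the square, for positive operators on general filtered probability spaces, using principal sequences and a good-$\lambda$ estimate. Step 1 below is a direct substitute for that argument in the atomic setting. Step 2 is the bilinear embedding theorem of Nazarov, Treil and Volberg [NTV], with a proof included for completeness.

*Proof.* By (2) and the reductions above, it suffices to bound the sum $\Lambda$ in (4) for $f,g\ge0$. Discard the atoms with $|E_I|=0$. All atoms below belong to $\mathcal F$. Put
$$a_I=\frac{|E_I|}{|I|},\qquad k_I=u_Iv_I|E_I|,\qquad \kappa_I=\sum_{J\subseteq I}k_J,\qquad\beta=60(BC_\alpha)^{1/2}.$$

**Step 1: testing.** We show that, for every $P\in\mathcal F$,
$$\sum_{I\subseteq P}a_Iu_I\kappa_I\le\beta^2u(P). \tag{6}$$
The same estimate for $v$ follows by symmetry. In this step all atoms are contained in $P$, and $\rho_I=\rho_I^u$. Define
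$$U=\sum_Ia_Iu_I\mathbf 1_I,\qquad s_J=\sum_{I\supseteq J}a_Iu_I ,$$
so that $0<s_J\le U$ on $J$. Expanding the square shows that the left side of (6) is at most $\int U^2v$.

Call $J$ *low* if $s_J\le u_J^*$, and *high* otherwise. Write $U=V+W$, where $V$ is the sum over low atoms and $W$ the sum over high atoms. At each point one of $V,W$ is at least $U/2$, so on $P$
$$U^2\le4V^2+16\,W^4U^{-2}. \tag{7}$$
We will apply the elementary inequality
$$(t_1+\dots+t_n)^q\le q\sum_jt_j(t_1+\dots+t_j)^{q-1}\qquad(t_j\ge0,\ q\ge1) \tag{8}$$
along the atoms containing a point, listed from largest to smallest.

*Low atoms.* For low $K$, estimate (5) gives
$$\sum_{J\subseteq K}s_J|E_J|\le\int_KU=s_K|K|+\sum_{I\subsetneq K}u_I|E_I|\le2\rho_Ku(K).$$
Use (8) with $q=2$, then the hypothesis $u_Jv_J\le B\varphi(\rho_J)$, and then Lemma 2 on the family of low atoms:
$$\int V^2v\le2\sum_{J\text{ low}}s_Jk_J\le2B\sum_{J\text{ low}}s_J|E_J|\varphi(\rho_J)\le4BC_\alpha\,u(P).$$

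*High atoms.* Let $y_I=u_Is_I^{-2/3}$ and $Y=\sum_{I\text{ high}}a_Iy_I\mathbf 1_I$. Since $s_I\le s_J$ for $I\supseteq J$,
$$\sum_{I\supseteq J,\ I\text{ high}}a_Iu_I\le s_J^{2/3}\inf_JY .$$
Use (8) with $q=4$, the bound $s_J\le U$ on $J$, and $u_Jv_J\le B\varphi(1)\le BC_\alpha$:
$$\int_PW^4U^{-2}v\le4\sum_{J\text{ high}}k_J\big(\inf_JY\big)^3\le4BC_\alpha\int Y^3 .$$
By Hölder's inequality and Doob's inequality in $L^{3/2}(dx)$,
$$\int Y^3=\sum_{I\text{ high}}y_I|E_I|\langle Y^2\rangle_I\le\sum_{I\text{ high}}\int_{E_I}y_I\,M(Y^2)\le3\Big(\sum_{I\text{ high}}y_I^3|E_I|\Big)^{1/3}\Big(\int Y^3\Big)^{2/3}.$$
For high $I$ we have $y_I^3\le u_I\rho_I^{-2}$. So (5) and Lemma 2 with $\psi(t)=\min(1,t^{-2})$ give
$$\int Y^3\le27\sum_Iu_I|E_I|\rho_I^{-2}\le54\,u(P).$$
Inserting these bounds in (7) yields $\int U^2v\le3472\,BC_\alpha u(P)$, which proves (6).

**Step 2: from testing to the form.** Normalize $\|f\|_{L^2(u)}=\|g\|_{L^2(v)}=1$. Put
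$$\mathbf f_I=\max_{K\supseteq I}f^u_K,\qquad \mathbf g_I=\max_{K\supseteq I}g_K^v .$$
Then $\Lambda\le\sum_Ik_I\mathbf f_I\mathbf g_I$. On $I$ we have $\mathbf f_I\le M^uf$ and $\mathbf g_I\le M^vg$.

If $\mathbf f_I\kappa_I>\beta\,\mathbf g_Iv(I)$, then the identity $k_I=a_Iu_Iv(I)$ gives
$$k_I\mathbf f_I\mathbf g_I\le\beta^{-1}a_Iu_I\kappa_I\mathbf f_I^2 .$$
By (6), Carleson's lemma and Doob's inequality, these atoms contribute at most $4\beta$. Symmetrically, so do the atoms with $\mathbf g_I\kappa_I>\beta\,\mathbf f_Iu(I)$.

Let $\mathcal R$ be the family of remaining atoms. For a sequence $h$ on $\mathcal R$, put $\partial h_I=h_I-h_{I'}$, where $I'$ is the smallest member of $\mathcal R$ strictly containing $I$. If there is none, put $\partial h_I=h_I$.

The sequences $\mathbf f$ and $\mathbf g$ are nonnegative and do not decrease as atoms shrink. Hence
$$0\le\partial(\mathbf{fg})\le\mathbf g\,\partial\mathbf f+\mathbf f\,\partial\mathbf g,\qquad \mathbf f\,\partial\mathbf f\le\partial(\mathbf f^2),\qquad \mathbf g\,\partial\mathbf g\le\partial(\mathbf g^2).$$
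Summation by parts and the definition of $\mathcal R$ give
$$\sum_{I\in\mathcal R}k_I\mathbf f_I\mathbf g_I\le\sum_{I\in\mathcal R}\kappa_I\,\partial(\mathbf{fg})_I\le\beta\sum_{I\in\mathcal R}\Big(u(I)\,\partial(\mathbf f^2)_I+v(I)\,\partial(\mathbf g^2)_I\Big).$$
By telescoping, $\sum_{I\in\mathcal R}\partial(\mathbf f^2)_I\mathbf 1_I\le(M^uf)^2$, and likewise for $\mathbf g$. Doob's inequality therefore bounds the right side by $8\beta$. Altogether, $\Lambda\le16\beta$. ∎
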